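\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\Hn}{\mathbb H^n}
\newcommand{\cJ}{\mathcal J}\newcommand{\cZ}{\mathcal Z}\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}\newcommand{\cG}{\mathcal G}\newcommand{\fS}{\mathfrak S}
\newcommand{\fp}{\mathfrak p}\newcommand{\SO}{{\rm SO}}\newcommand{\OO}{{\rm O}}\newcommand{\SL}{{\rm SL}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title{A lifting construction of asymmetric eigenfunctions on closed hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jakobson and Nadirashvili asked whether the positive and negative parts of a Laplace eigenfunction have asymptotically equal $L^p$-norms. This fails on flat tori and on the round sphere, but it was expected to hold in constant negative curvature. We disprove it on closed hyperbolic manifolds of every dimension $n\ge5$. In our examples the ratio of the maximum to the absolute value of the minimum tends to the largest limit possible on any closed Riemannian $n$-manifold. We also show that weighted cubic moments, which tend to zero on negatively curved surfaces, can grow like a power of the eigenvalue for $n\ge9$. The eigenfunctions are theta lifts to $\OO(n,1)$, and we determine the shape of their large values.
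\end{abstract}

\tableofcontents

\section{Introduction}
Berry's random wave model \cite{Be} predicts that a high energy eigenfunction of a chaotic system looks like a centered Gaussian field, and in particular has no preferred sign. Let $F$ be a real function on a closed Riemannian manifold with $\Delta F+\lambda^2F=0$ and $\lambda>0$. Put $F_\pm=\max(\pm F,0)$. Extending work of Nadirashvili \cite{Na}, Jakobson and Nadirashvili \cite{JN} proved that $\|F_+\|_p/\|F_-\|_p$ is bounded above and below. They asked whether
\begin{equation}\label{sym}
\|F_+\|_p/\|F_-\|_p\longrightarrow1\qquad(\lambda\to\infty).
\end{equation}
Counterexamples were found on flat tori by Beiner--Eagles--Verreault--Wang \cite{BEVW}, following Mart\'inez--Torres de Lizaur \cite{MT}, and on the round two-sphere for $p\ge6$ by Beiner--Verreault \cite{BV}. These manifolds have integrable geodesic flow. The case of constant negative curvature is posed in \cite[Section 4]{BV}, where it is recorded that (\ref{sym}) is believed to hold.

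Recent results on surfaces support this belief. Wang--Zhang \cite{WZ} proved that $\int wF^3\to0$ for $L^2$-normalized eigenfunctions on any closed negatively curved surface and any smooth weight $w$. Zhu \cite{Zh} obtained the Gaussian fourth moment for Hecke--Maass forms on the modular surface. We show that the situation is different in higher dimension.

To state the results, let
\[
\cJ(r)=\Gamma(n/2)\,(2/r)^{n/2-1}J_{n/2-1}(r),\qquad
\rho_n=\frac1{|\min\cJ|},\qquad p_n=2+\frac4{n-4}.
\]
Thus $\cJ(|\xi|)$ is the radial solution of $\Delta u+u=0$ on $\R^n$ with $u(0)=1$. We have $\rho_n>1$; for instance $\rho_5\approx11.6$. On any closed Riemannian $n$-manifold, $\limsup\|F_+\|_\infty/\|F_-\|_\infty\le\rho_n$ (Lemma \ref{universal}). All sequences of eigenfunctions below are real and have $\lambda\to\infty$.

\begin{theorem}\label{main}
Let $M_0$ be a closed arithmetic hyperbolic manifold of simplest type and of dimension $n\ge5$. Each of the following holds on some finite cover of $M_0$.
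\begin{enumerate}
\item There is a sequence of eigenfunctions with
\[
\|F_+\|_\infty/\|F_-\|_\infty\longrightarrow\rho_n.
\]
Along this sequence $\|F_+\|_p/\|F_-\|_p$ converges for every $p>p_n$, and the limit tends to $\rho_n$ as $p\to\infty$.
\item Given $p>p_n$ which is not an odd integer, there is a sequence of eigenfunctions with $\lim\|F_+\|_p/\|F_-\|_p>1$. The cover may depend on $p$.
\item Given an odd integer $k>p_n$, there are a smooth function $w\ge0$ and a sequence of $L^2$-normalized eigenfunctions with
\[
\int wF^k\gg\lambda^{k(n-2)/2-n}.
\]
In particular $\int wF^3\gg\lambda^{(n-6)/2}$ when $n\ge9$.
\end{enumerate}
\end{theorem}

Since $p_n\to2$, every $p\in(2,\infty]$ other than an odd integer violates (\ref{sym}) on some closed hyperbolic manifold. By part 1, so does every large odd integer. For the finitely many remaining odd integers we obtain only the weighted statement in part 3. We prove nothing for $1<p\le2$ or for $n\le4$.

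Theorem \ref{main} comes from a description of the large values of certain theta lifts. Let $M=\Gamma\backslash\Hn$ and its countable set $\Gamma\backslash\cZ$ of special points be as in Section \ref{orth}.

\begin{theorem}[Lemma \ref{limits}, Theorem \ref{peaks}]\label{second}
Let $z_0$ be a special point. There are a sequence of $L^2$-normalized eigenfunctions on $M$ with $F(z_0)\gg\lambda^{(n-2)/2}$, and a function $\kappa:\Gamma\backslash\cZ\to\R$ with $\kappa(z_0)=1$, such that
\[
\frac{\lambda^n}{F(z_0)^p}\int_MwF_\pm^p\longrightarrow
\sum_{z\in\Gamma\backslash\cZ}w(z)\int_{\R^n}\big(\kappa(z)\cJ(|\xi|)\big)_\pm^p\,d\xi
\]
for all $p_n<p<\infty$ and all continuous $w$. The series converges absolutely.
\end{theorem}

That theta lifts are large at special points was discovered by Rudnick--Sarnak \cite{RS} for $n=3$. It was extended by Donnelly \cite{Do} and by Brumley--Marshall \cite{BM}, who reach the exponent $(n-2)/2$ for odd $n$. Upper bounds for lifts to non-compact quotients are given by Marshall--Narita--Pitale \cite{MNP}. A large value at one point does not decide (\ref{sym}), for two reasons. First, one must show that nothing away from the special points competes with it. For this we use an oscillating theta kernel and split the lift according to the height in the cusp. The use of Bessel's inequality together with $L^2$-bounds for a theta kernel on Siegel sets is familiar from Khayutin--Nelson--Steiner \cite{KNS}. Second, the peaks at different special points may have opposite signs and balance each other. We suppress the negative peaks by averaging over rational rotations about $z_0$.

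The paper is arranged as follows. Section \ref{prelim} fixes notation and collects standard facts. Section \ref{kernel} estimates the theta kernel, and Section \ref{choice} selects the lifts. Their peaks are determined in Section \ref{peaksec}. Section \ref{rot} constructs the rational rotations, and Section \ref{final} proves Theorem \ref{main}.

\section{Preliminaries}\label{prelim}
This section reviews the manifolds, the Weil representation and the Bessel function $\cJ$. Throughout, $n\ge5$ and $N=n+1$.

\subsection{Orthogonal groups and special points}\label{orth}
Let $E$ be a totally real field of degree $d\ge2$. Let $(V,q)$ be a quadratic space of dimension $N$ over $E$, with $q(v)=(v,v)$. We assume that $V$ has signature $(n,1)$ at the first real place and is positive definite at the others. Write
\[
V_\R=V_1\oplus\cdots\oplus V_d,\qquad v=(v_1,v'),\qquad |v'|^2=\sum_{j\ge2}q(v_j).
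\]
Fix a Euclidean norm on $V_1$ and put $|v|^2=|v_1|^2+|v'|^2$. The form $q$ is anisotropic over $E$. Taking the norm of $q(v)$ down to $\Q$, we obtain for any fixed lattice $L'\subset V$
\begin{equation}\label{norm}
|q(v_1)|\,|v'|^{2d-2}\gg1\qquad(0\ne v\in L').
\end{equation}

Let $\Hn$ be the space of negative lines in $V_1$. We represent its points by vectors $x$ in one sheet of $q(x)=-1$. Fix an $\mathcal O_E$-lattice $L\subset V$ and a torsion-free subgroup $\Gamma$ of finite index in $\SO(L)$. Then $M=\Gamma\backslash\Hn$ is a closed hyperbolic manifold. The closed arithmetic manifolds of simplest type are those which have a common finite cover with such an $M$. It therefore suffices to prove Theorem \ref{main} for $M_0=M$.

A \emph{special point} is an $E$-line $z\subset V$ which is negative at the first place, viewed as a point of $\Hn$. Let $\cZ$ be the set of special points. The group $\SO(V)(E)$ preserves $\cZ$ and commensurates $\Gamma$. We call $z,z'\in\cZ$ \emph{locally equivalent} if for every finite place $\fp$ some element of $\OO(L_\fp)$ carries $z\otimes E_\fp$ to $z'\otimes E_\fp$.

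\begin{lemma}\label{genus}
If $z$ and $z'$ are locally equivalent, then there is an isometry $\iota:z\to z'$ over $E$ which at every finite place is the restriction of an element of $\OO(L_\fp)$.
\end{lemma}
\begin{proof}
An element of $E$ which is a square at every finite place is a square. Hence there is an isometry $\iota$. It agrees with each given local map up to sign, and $-1\in\OO(L_\fp)$.
\end{proof}

\subsection{The Weil representation}\label{weil}
Let $\cG={\rm Mp}_2(\R)^d$, with Iwasawa coordinates $h=n(u)a(y)k(\theta)$ and Haar measure $du\prod_jy_j^{-2}dy_j\,d\theta$. Let $\omega$ be its Weil representation on the Schwartz space of $V_\R$. It commutes with $\OO(V_\R)$. We use the following standard properties; see \cite{We,Fo,Sh}.

\begin{enumerate}
\item[(W1)] We have
\[
\omega(n(u)a(y))\Phi(v)=\prod_jy_j^{N/4}e^{\pi iu_jq(v_j)}\cdot\Phi(\sqrt{y_1}v_1,\dots,\sqrt{y_d}v_d).
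\]
\item[(W2)] For $x\in\Hn$ write $v_1=v_\perp+sx$ with $(v_\perp,x)=0$, and let
\[
\mathsf G_x(v)=\exp\big(-\pi(q(v_\perp)+s^2+|v'|^2)\big).
\]
The unitary operator $\omega(k(\theta))$ multiplies $\mathsf G_x$ by a scalar. It preserves the space of products of $\mathsf G_x$ with polynomials of bounded degree. It conjugates multiplication by $e^{2\pi iTs}$ to a translation of $s$ by $\pm T\sin\theta_1$, followed by multiplication by a function of modulus one.
\item[(W3)] Let $\varphi$ be a Schwartz--Bruhat function on $V(\mathbb A_f)$, and let $\gamma\in\cG$ lie over $\SL_2(E)$. Then
\[
\sum_{v\in V}\varphi(v)\,\omega(\gamma)\Phi(v)=\sum_{v\in V}\varphi^\gamma(v)\Phi(v),
\]
where $\varphi\mapsto\varphi^\gamma$ is given by the finite Weil representation and commutes with $\OO(V)(\mathbb A_f)$. We have $\varphi^\gamma=\varphi$ for all $\gamma$ in some arithmetic subgroup of $\cG$.
\item[(W4)] The Casimir operator of $\OO(V_1)$ acts as $a\Omega+b$, where $\Omega$ is the Casimir operator of the first factor of $\cG$, and $a\ne0$ and $b$ are real.
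\end{enumerate}

Let $\Lambda\subset\cG$ be an arithmetic subgroup fixing the characteristic function $\varphi_L$ of $L\otimes\widehat{\mathbb Z}$. By reduction theory there are finitely many $\gamma_i$ lying over $\SL_2(E)$, and a set
\[
\fS=\{n(u)a(y)k(\theta):\ |u|\le C_0,\ y_1\ge c_0,\ c_0\le y_j\le C_0\ (j\ge2)\},
\]
such that the sets $\gamma_i\fS$ cover $\Lambda\backslash\cG$. Here we have used the units of $E$ to keep $y_2,\dots,y_d$ bounded. The map $\fS\to\Lambda\backslash\cG$ has fibres of bounded size.

Choose measurable $\fS_i\subset\fS$ such that $\cF=\bigsqcup_i\gamma_i\fS_i$ is a fundamental domain. For $Y\ge c_0$ let $\fS(Y)$ be the part of $\fS$ with $Y\le y_1<2Y$. Let $1_Y$ be the characteristic function of $\bigsqcup_i\gamma_i(\fS_i\cap\fS(Y))$. Sums over $Y$ run over $c_0,2c_0,4c_0,\dots$.

\subsection{The Bessel function}
Put $B_\pm(p)=\int_{\R^n}\cJ(|\xi|)_\pm^p\,d\xi$. This is finite for $p>p_n$, since $\cJ(r)\ll r^{-(n-1)/2}$. The next lemma is an instance of Sturm comparison in the manner of Makai \cite{Ma}.

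\begin{lemma}\label{bessel}
We have $B_+(p)>B_-(p)$ for $p_n<p<\infty$.
\end{lemma}
\begin{proof}
The function $\eta(r)=r^{(n-1)/2}\cJ(r)$ vanishes at $0$ and solves $\eta''+W\eta=0$, where $W(r)=1-(n-1)(n-3)/(4r^2)$ is increasing. Let $r_0>0$ be a zero, and put $\eta_\pm(t)=|\eta(r_0\pm t)|$. These functions have the same initial data at $t=0$. While both are positive,
\[
(\eta_-'\eta_+-\eta_-\eta_+')'=\big(W(r_0+t)-W(r_0-t)\big)\eta_-\eta_+>0.
\]
So $\eta_-/\eta_+$ increases from $1$. Thus each arch of $|\eta|$, reflected in its left endpoint, lies under the preceding arch. Now
\[
r^{n-1}|\cJ(r)|^p=r^{-(n-1)(p-2)/2}|\eta(r)|^p,
\]
and the first factor on the right decreases. Hence $B_+-B_-$ is an alternating series whose terms strictly decrease in size and whose first term is positive.
\end{proof}

The following standard mean value argument shows that Theorem \ref{main}(1) is optimal.

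\begin{lemma}\label{universal}
On any closed Riemannian $n$-manifold we have $\limsup_{\lambda\to\infty}\|F_+\|_\infty/\|F_-\|_\infty\le\rho_n$.
\end{lemma}
\begin{proof}
We may assume $F(x)=\|F\|_\infty=1$ at some point $x$ depending on $F$. By elliptic regularity, a subsequence of $F(\exp_x(\xi/\lambda))$ converges locally uniformly to a solution of $\Delta u+u=0$ with $u(0)=1$. The mean of $u$ over $|\xi|=r$ is $\cJ(r)$. Hence $u$ takes a value $\le-1/\rho_n$.
\end{proof}

\section{The theta kernel}\label{kernel}
In this section we introduce a theta kernel depending on a large parameter $T$ and estimate its $L^2$-norm at each height. The point $x$ ranges over a fixed closed ball $D\subset\Hn$ which maps onto $M$. Constants may depend on $D$, but not on $T$ or $Y$. The letter $B$ denotes an arbitrarily large exponent.

\subsection{Definition and a pointwise bound}
Put
\[
\Phi_x(v)=\mathsf G_x(v)\cos(2\pi Ts),\qquad \Psi_v(h,x)=\omega(h)\Phi_x(v),\qquad \Theta(h,x)=\sum_{v\in L}\Psi_v(h,x).
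\]
Then $\Theta$ is a function on $\Lambda\backslash\cG\times M$. Since $\omega$ commutes with $\OO(V_\R)$,
\begin{equation}\label{radial}
\Psi_v(h,x)\ \text{depends on $(v,x)$ only through $q(v)\in E$ and $|(v_1,x)|$}.
\end{equation}
For a Schwartz--Bruhat function $\varphi$ let $\Theta_\varphi^*=\sum_{v\ne0}\varphi(v)\Psi_v$. With $\varphi_i=\varphi_L^{\gamma_i}$, define $\Theta^*$ on $\cF\times M$ by
\[
\Theta^*(\gamma_ih,x)=\Theta^*_{\varphi_i}(h,x)\qquad(h\in\fS_i).
\]
The term $v=0$ does not depend on $x$. Hence $\Theta$ and $\Theta^*$ become equal after subtracting their means over $x\in M$. We denote the resulting function by $\Theta^0$.

For $h\in\fS(Y)$ put
\[
r=\frac{T|\sin\theta_1|}{\sqrt{y_1}},\qquad r_Y=\frac T{\sqrt Y},\qquad Q_v=Y|v_1-rx|^2+|v'|^2.
\]
Regard $(\sqrt{Y/y_1},\theta_1)$ as polar coordinates on a fixed annulus. Then $r/r_Y$ is the absolute value of a Cartesian coordinate. Consequently, for any function $\psi\ge0$,
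\begin{equation}\label{polar}
\int_{\fS(Y)}\psi(r)\,dh\ll\frac1{Yr_Y}\int_0^{r_Y}\psi(r)\,dr.
\end{equation}

\begin{lemma}\label{pointwise}
There is $c>0$ such that for $h\in\fS(Y)$ and $x\in D$,
\[
|\Psi_v(h,x)|+T^{-2}|\Delta_x\Psi_v(h,x)|\ll Y^{N/4}\big(e^{-cQ_v}+e^{-cQ_{-v}}\big).
\]
\end{lemma}
\begin{proof}
For fixed $v$ we have $q(v_\perp)=q(v_1)+s^2$, and $\Delta_x$ acts on functions of $s$ by $(q(v_1)+s^2)\partial_s^2+ns\partial_s$. Therefore both $\Phi_x$ and $T^{-2}\Delta_x\Phi_x$ have the form $\sum_\pm e^{\pm2\pi iTs}P_\pm\mathsf G_x$, where the polynomials $P_\pm$ have degree at most $4$ and bounded coefficients. By (W2), the operator $\omega(k(\theta))$ takes each summand to a function bounded by a Gaussian centered at one of $\pm T\sin\theta_1\,x$. Now apply (W1).
\end{proof}

\subsection{Mean square estimates}
\begin{proposition}\label{upper}
For fixed $\varphi$ and all $Y\ge c_0$ we have
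\begin{align}
\sup_{x\in D}\int_{\fS(Y)}\big(|\Theta_\varphi^*|^2+T^{-4}|\Delta_x\Theta_\varphi^*|^2\big)\,dh&\ll Y^{(n-2)/2}\min(1,T^2/Y)^B,\label{A}\\
\int_D\int_{\fS(Y)}|\Theta_\varphi^*|^2\,dh\,dx&\ll Y^{-1}.\label{Bd}
\end{align}
\end{proposition}
\begin{proof}
The restriction of $\varphi$ to $V$ is bounded and supported in a lattice $L'$. Put
\[
R=\sum_{0\ne v\in L'}e^{-cQ_v},\qquad R'=\sum_{v\in L'}e^{-cQ_v/2}.
\]
These are functions of the point $rx\in V_1$, and they are bounded because $Y\gg1$. By Lemma \ref{pointwise}, the integrands in (\ref{A}) and (\ref{Bd}) are $\ll Y^{N/2}R$.

We have $|v_1|\ll r+(Q_v/Y)^{1/2}$ and $|v'|\le Q_v^{1/2}$. So (\ref{norm}) gives $(r+Y^{-1/2})(1+Q_v)^{d/2}\gg1$ for $v\neq0$. Hence
\begin{equation}\label{RR}
R\ll\min(1,r+Y^{-1/2})^B\,R'.
\end{equation}
Next write $e^{-cQ_v/2}$ as a product of two equal factors. Use one to sum over the lattice and integrate the other. This shows that the integral of $R'$ over any unit interval in $r$ is $O(Y^{-1/2})$, and that its integral over any unit ball of $V_1$ is $O(Y^{-N/2})$.

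Since $Y^{-1/2}\le r_Y$, the first of these bounds and (\ref{RR}) give
\[
r_Y^{-1}\int_0^{r_Y}R\,dr\ll Y^{-1/2}\min(1,r_Y)^{B-1}.
\]
Together with (\ref{polar}), and since $B$ is arbitrary, this proves (\ref{A}).

For (\ref{Bd}) it suffices to show $r_Y^{-1}\int_0^{r_Y}\int_DR\,dx\,dr\ll Y^{-N/2}$. For $r\le Y^{-1/2}$ we have $R\ll Y^{-N/2}$ by (\ref{RR}). In the remaining range put $\zeta=rx$, so that $d\zeta$ is a constant multiple of $r^ndr\,dx$. By (\ref{RR}) with $B=n+1$, the integral over this range is
\[
\ll\int_{|\zeta|\ll r_Y}\min(|\zeta|,|\zeta|^{-n})R'(\zeta)\,d\zeta\ll r_YY^{-N/2}.
\]
The last step follows by covering the domain, which has dimension $n+1$, with unit balls.
\end{proof}

From now on we fix a special point $z_0$, which we may take in $D$.

\begin{proposition}\label{lower}
For large $T$ we have $\int_\cF|\Theta^0(h,z_0)|^2dh\gg T^{n-2}$.
\end{proposition}
\begin{proof}
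Let $x$ be the unit vector representing $z_0$. Choose $v^0\in L$ with $v^0_1=s_0x$ and $s_0>0$, and take $Y=(T/4s_0)^2$. The polar coordinates used for (\ref{polar}) show that the subset of $\fS(Y)$ where $|r-s_0|\le1/T$ has measure $\gg(YT)^{-1}$.

On this subset $|\Psi_{v^0}|\gg Y^{N/4}$ by (W1) and (W2). Indeed, one of the two translated Gaussians is $\gg1$ at the relevant point and the other is exponentially small. Also $\Psi_{-v^0}=\Psi_{v^0}$. For $v\ne v^0$ in $L$ we have
\[
|v_1-v^0_1|\ll Y^{-1/2}(1+Q_v)^{1/2}.
\]
Applying (\ref{norm}) to $v-v^0$ gives $1+Q_v\gg Y^{1/d}$. So the terms $v\ne\pm v^0$ are negligible, and
\[
\int_\fS|\Theta_{\varphi_L}^*(h,z_0)|^2dh\gg Y^{N/2-1}T^{-1}\gg T^{n-2}.
\]
By (\ref{Bd}), the mean of $\Theta^*_{\varphi_L}$ over $M$ has norm $O(1)$ in $L^2(\fS)$. Since $\fS\to\Lambda\backslash\cG$ has bounded fibres, the proposition follows.
\end{proof}

\section{The choice of the lifts}\label{choice}
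We now select, for each large $T$, a lift which is large at $z_0$ and whose source has controlled mass at every height. Regard $L^2(\cF)$ as a real Hilbert space, and define the theta lift $\cT:L^2(\cF)\to L^2(M,\R)$ by
\[
\cT f(x)=T\,{\rm Re}\int_\cF f(h)\Theta^*(h,x)\,dh.
\]
By (\ref{Bd}), the Hilbert--Schmidt norms satisfy
\begin{equation}\label{HS}
\|\cT1_Y\|_{\rm HS}^2\ll T^2/Y,\qquad\|\cT\|_{\rm HS}^2\ll T^2.
\end{equation}

If $F$ is a non-constant eigenfunction, then $F$ has mean zero, so
\[
\cT^*F=T\int_MF(x)\overline{\Theta(\cdot,x)}\,dx.
\]
This is a smooth vector in $L^2(\Lambda\backslash\cG)$, because Lemma \ref{pointwise} and Proposition \ref{upper} hold for all derivatives, with constants depending on $T$. By (W4), it is an eigenvector of the symmetric operator $\Omega$. Hence eigenfunctions with distinct eigenvalues have orthogonal images under $\cT^*$.

Diagonalizing in each eigenspace, we obtain an orthonormal basis $\{F_j\}$ of the real functions of mean zero, with $\Delta F_j+\lambda_j^2F_j=0$, such that the $\cT^*F_j$ are mutually orthogonal. Put $\sigma_j=\|\cT^*F_j\|$ and, when $\sigma_j\ne0$, put $f_j=\sigma_j^{-1}\cT^*F_j$. The $f_j$ are orthonormal, and
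\begin{equation}\label{lift}
\sigma_jF_j=\cT f_j-(\text{mean of }\cT f_j).
\end{equation}
Write $\ell(Y)=1+|\log(Y/T^2)|$.

\begin{proposition}\label{select}
For every large $T$ there is an index $j$ with the following properties. Omit $j$ from the notation and put $\alpha=T^{-(n-2)/2}\sigma|F(z_0)|$. Then $\lambda\ll T$, $\sigma\gg1$, $|F(z_0)|\gg T^{(n-2)/2}$, and for all dyadic $Y$,
\begin{equation}\label{mass}
\|f1_Y\|_2+\|\cT(f1_Y)\|_2\ll\alpha\,\ell(Y)\,Y^{-1/2}.
\end{equation}
\end{proposition}
\begin{proof}
The map $x\mapsto\Theta^0(\cdot,x)$ is smooth with values in $L^2(\cF)$. Its eigenfunction expansion is
\[
T\overline{\Theta^0(\cdot,x)}=\sum_j\sigma_jF_j(x)f_j.
\]
Proposition \ref{lower}, and (\ref{A}) summed over $Y$, give
\[
\sum_j\sigma_j^2F_j(z_0)^2\gg T^n,\qquad\sum_j\lambda_j^4\sigma_j^2F_j(z_0)^2\ll T^{n+4}.
\]
Thus the first bound persists for the sum over $\lambda_j\le KT$, where $K$ is a large constant. The local Weyl law \cite{Ho} gives
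\[
\sum_{\lambda_j\le KT}F_j(z_0)^2\ll(KT)^n.
\]
So the bound also persists for the sum over $I=\{j:\lambda_j\le KT,\ \sigma_j\ge\delta\}$, where $\delta$ is a small constant. In other words, $\sum_{j\in I}\alpha_j^2\gg T^2$.

For $j\in I$ put
\[
b_j=\sigma_j^2+\sum_Y\ell(Y)^{-2}Y\big(\sigma_j^2\|f_j1_Y\|_2^2+\|\cT(f_j1_Y)\|_2^2\big).
\]
We have $\sigma_jf_j1_Y=(\cT1_Y)^*F_j$, and both $\{F_j\}$ and $\{f_j\}$ are orthonormal. So (\ref{HS}) and $\sum_Y\ell(Y)^{-2}\ll1$ give $\sum_{j\in I}b_j\ll T^2$. Hence $b_j\ll\alpha_j^2$ for some $j\in I$. This index has all the stated properties.
\end{proof}

\section{The peaks of the lifts}\label{peaksec}
In this section we prove that the large values of the selected lifts consist of radial peaks at special points.

\subsection{Peak functions}
\begin{definition}\label{defpeak}
Let $M'=\Gamma'\backslash\Hn$ be a finite cover of $M$. A sequence of eigenfunctions $U$ on $M'$ has \emph{peak function} $\kappa:\Gamma'\backslash\cZ\to\R$ if the following conditions hold.
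\begin{enumerate}
\item For each $z\in\cZ$, we have $U(\exp_z(\xi/\lambda))\to\kappa(z)\cJ(|\xi|)$ locally uniformly in $\xi$.
\item For each $p\in(p_n,\infty]$ and $\varepsilon>0$, there are a finite set $Z\subset\Gamma'\backslash\cZ$ and $R>0$ such that
\[
\limsup\ \lambda^{n/p}\|U\|_{L^p(M'\setminus\bigcup_{z\in Z}B(z,R/\lambda))}\le\varepsilon.
\]
\end{enumerate}
\end{definition}

These conditions are preserved by passing to finite covers, by rational translations, and by linear combinations of sequences with the same eigenvalues. Thus, for $g_i\in\SO(V)(E)$ and $a_i\in\R$, on a suitable finite cover,
\begin{equation}\label{combos}
\sum_{i=1}^ma_i\,U\circ g_i\quad\text{has peak function}\quad\sum_{i=1}^ma_i\,\kappa\circ g_i.
\end{equation}

\begin{lemma}\label{limits}
Suppose that $U$ has peak function $\kappa$. For $p_n<p<\infty$ and continuous $w$ we have $\kappa\in\ell^p(\Gamma'\backslash\cZ)$ and
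\[
\lambda^n\int_{M'}wU_\pm^p\to\sum_zw(z)\int_{\R^n}\big(\kappa(z)\cJ(|\xi|)\big)_\pm^pd\xi.
\]
Moreover $\|U_\pm\|_\infty\to\sup_{z,r}(\kappa(z)\cJ(r))_\pm$.
\end{lemma}
\begin{proof}
For fixed $Z$ and $R$ the balls are eventually disjoint. By condition 1, their contribution converges to the right side truncated to $z\in Z$ and $|\xi|\le R$. With condition 2, this shows that $\lambda^{n/p}\|U\|_p$ is bounded. So all truncations are uniformly bounded, which gives $\kappa\in\ell^p$. Now enlarge $Z$ and $R$ and use condition 2 again. The same argument applies to the supremum.
\end{proof}

\subsection{Decomposition by height}
\begin{theorem}\label{peaks}
Let $F$ be as in Proposition \ref{select}, with sign chosen so that $F(z_0)>0$. Along a sequence $T\to\infty$ we have $\lambda\asymp T$, and $U=F/F(z_0)$ has a peak function $\kappa$. It satisfies $\kappa(z_0)=1$ and takes equal values at locally equivalent points.
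\end{theorem}
\begin{proof}
\emph{Step 1: only heights $Y\asymp T^2$ matter.} Put $U_Y=\cT(f1_Y)/(\sigma F(z_0))$. The Cauchy--Schwarz inequality, (\ref{A}) and (\ref{mass}) give
\begin{align*}
\|U_Y\|_\infty&\ll\ell(Y)\,(Y/T^2)^{(n-4)/4}\min(1,T^2/Y)^B,\\
T^{n/2}\|U_Y\|_2&\ll\ell(Y)\,(Y/T^2)^{-1/2}.
\end{align*}
Interpolating, we obtain for $p\in(p_n,\infty]$
\begin{equation}\label{interp}
T^{n/p}\|U_Y\|_p\ll\ell(Y)\,(Y/T^2)^\beta\min(1,T^2/Y)^B,\qquad\beta=\frac{n-4}4-\frac{n-2}{2p}.
\end{equation}
The condition $p>p_n$ says exactly that $\beta>0$.

By (\ref{lift}), $U$ is $\sum_YU_Y$ minus its mean. This mean is
\[
\ll\sum_Y\|U_Y\|_2\ll T^{1-n/2}\log T=o(T^{-n/p}),
\]
because $p_n>2n/(n-2)$. Let $U^A$ be the sum of the $U_Y$ with $T^2/A\le Y\le AT^2$. By (\ref{interp}),
\begin{equation}\label{trunc}
T^{n/p}\|U\|_p\ll1,\qquad\lim_{A\to\infty}\limsup_{T\to\infty}T^{n/p}\|U-U^A\|_p=0.
\end{equation}

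\emph{Step 2: the shape of $U^A$.} Fix $A$, and let constants depend on it. Let $\fS_i^A$ be the part of $\fS_i$ at the retained heights. Then $U^A=\sum_{v\ne0}W_v$, where $v$ runs over a fixed lattice and
\begin{equation}\label{Wdef}
W_v(x)=\frac T{\sigma F(z_0)}\,{\rm Re}\sum_i\varphi_i(v)\int_{\fS_i^A}f(\gamma_ih)\Psi_v(h,x)\,dh.
\end{equation}
At these heights $r_Y\asymp1$, and $1+Q_{\pm v}\gg T^2q(v_\perp)+|v|^2$. In Lemma \ref{pointwise} use half of the exponent for this inequality, and integrate the other half by (\ref{polar}). This gives
\[
\int_{\fS_i^A}|\Psi_v|^2dh\ll T^{n-2}\exp\big(-2c'(T^2q(v_\perp)+|v|^2)\big)
\]
for some $c'>0$. By (\ref{mass}), $f$ has norm $O(\alpha/T)$ at these heights. Hence
\begin{equation}\label{Wbound}
|W_v(x)|\ll\exp\big(-c'(T^2q(v_\perp)+|v|^2)\big)\qquad(x\in D).
\end{equation}

Recall from (\ref{norm}) that $|q(v_1)|\gg|v|^{2-2d}$. If $q(v_1)>0$, then $q(v_\perp)\ge q(v_1)$, so $T^2q(v_\perp)+|v|^2\gg T^{2/d}$. These terms contribute $O(T^{-B})$ in total.

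If $q(v_1)<0$, then $z_v=Ev$ is a special point, and
\[
q(v_\perp)=|q(v_1)|\sinh^2{\rm dist}(x,z_v).
\]
By (\ref{radial}), $W_v$ is radial about $z_v$. By (\ref{Wbound}),
\[
T^{n/p}\|W_v\|_{L^p(D)}\ll|v|^{O(1)}e^{-c'|v|^2},
\]
which is summable in $v$. For each $v$, the same quantity with $D$ replaced by $D\setminus B(z_v,R/T)$ tends to $0$ as $R\to\infty$, uniformly in $T$. Together with (\ref{trunc}), this proves condition 2 of Definition \ref{defpeak} with $T$ in place of $\lambda$.

\emph{Step 3: the local limits.} The functions $U$ are uniformly bounded by (\ref{trunc}). Pass to a subsequence along which $\lambda/T\to\mu\ge0$ and $U(z)$ tends to a limit $\kappa(z)$ for every $z\in\cZ$.

Fix $z$, and enlarge $D$ to contain it in its interior. By elliptic regularity, the functions $U(\exp_z(\xi/T))$ form a precompact family on compact sets, and every limit solves $\Delta u+\mu^2u=0$. By (\ref{Wbound}) and dominated convergence, $\sum_{v\notin z}W_v(\exp_z(\xi/T))\to0$ locally uniformly. The remaining terms of $U^A$ are radial about $z$. Letting $A\to\infty$ in (\ref{trunc}) with $p=\infty$, we see that every limit is radial. It is therefore $\kappa(z)\cJ(\mu|\xi|)$.

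We have $\kappa(z_0)=1$, and the limit at $z_0$ lies in $L^p(\R^n)$ for finite $p>p_n$ by (\ref{trunc}). Hence $\mu>0$. Both conditions of Definition \ref{defpeak} follow.

\emph{Step 4: local equivalence.} Let $z,z'$ be locally equivalent, and let $\iota$ be as in Lemma \ref{genus}. By (W3), each $\varphi_i$ is invariant under $\prod_\fp\OO(L_\fp)$. So $\varphi_i(\iota v)=\varphi_i(v)$ for $v\in z$. By (\ref{radial}) and (\ref{Wdef}),
\[
\sum_{0\ne v\in z}W_v(z)=\sum_{0\ne v\in z'}W_v(z').
\]
As in Step 3, it follows that $U^A(z)-U^A(z')\to0$. Letting $A\to\infty$ gives $\kappa(z)=\kappa(z')$.
\end{proof}

\section{Rational rotations}\label{rot}
The peak function $\kappa$ may take both signs. In this section we make its negative values small while keeping its value at $z_0$. Write $V=z_0\oplus V_0$ orthogonally. We regard $\SO(V_0)(E)$ as a group of rotations of $\Hn$ about $z_0$. For each finite place $\fp$ fix a maximum norm $\|\cdot\|_\fp$ on $V_0\otimes E_\fp$.

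\begin{lemma}\label{spread}
Let $S$ be a finite set of finite places, and let $C>1$ and $m\ge1$. There are $g_1,\dots,g_m\in\SO(V_0)(E)$ such that for every $\fp\in S$ and $v\in V_0\otimes E_\fp$,
\[
\#\{i:\ C^{-1}\le\|g_iv\|_\fp\le C\}\le n.
\]
\end{lemma}
\begin{proof}
The group $\SO(V_0)(E)$ is dense in $\prod_{\fp\in S}\SO(V_0)(E_\fp)$ by weak approximation \cite{OM}. The stabilizer of $\|\cdot\|_\fp$ is open. So it suffices to construct the $g_i$ over one field $E_\fp$.

The space $V_0\otimes E_\fp$ has dimension $n\ge5$, so it is isotropic. Its isotropic vectors do not lie in a finite union of hyperplanes. We can therefore choose isotropic vectors $e_1,\dots,e_m$ of which any $n$ or fewer are linearly independent. There is then $\delta>0$ such that every $v$ satisfies
\begin{equation}\label{generic}
|(v,e_i)|_\fp\ge\delta\|v\|_\fp
\end{equation}
for all but at most $n-1$ indices $i$.

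Complete $e_i$ to a hyperbolic pair $e_i,e_i'$. Let $g_i$ multiply $e_i$ by $t_i^{-1}$ and $e_i'$ by $t_i$, and fix their orthogonal complement. Then $(g_iv,e_i)=t_i(v,e_i)$. Choosing $|t_1|_\fp,|t_2|_\fp,\dots$ successively large, we can arrange that for $v\ne0$ the inequality (\ref{generic}) implies
\[
\|g_iv\|_\fp>C^2\|g_lv\|_\fp\qquad\text{for all }l<i.
\]
Thus every index counted in the lemma, except possibly the smallest, violates (\ref{generic}).
\end{proof}

\begin{proposition}\label{positive}
Let $\kappa$ be as in Theorem \ref{peaks}, and let $\varepsilon>0$. There are $g_1,\dots,g_m\in\SO(V_0)(E)$ such that $\kappa'=\frac1m\sum_i\kappa\circ g_i$ satisfies
\[
\kappa'(z_0)=1,\qquad\kappa'(z)\ge-\varepsilon\quad\text{for all }z\in\cZ.
\]
\end{proposition}
\begin{proof}
Since $\kappa\in\ell^p$, the set where $\kappa\le-\varepsilon/2$ is a finite union of orbits $\Gamma z_1,\dots,\Gamma z_b$. Choose a generator $v^a$ of each $z_a$. By Theorem \ref{peaks}, $z_a$ is not locally equivalent to $z_0$. So there is a finite place $\fp_a$ such that the compact set $\OO(L_{\fp_a})v^a$ does not meet $z_0\otimes E_{\fp_a}$. Hence, for a suitable $C$, the projections of these sets to $V_0\otimes E_{\fp_a}$ have norms in $[C^{-1},C]$. Apply Lemma \ref{spread} with $S=\{\fp_1,\dots,\fp_b\}$.

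Fix $z\in\cZ$ and $a$. If $g_iz\in\Gamma z_a$, then $g_iv\in\pm\Gamma v^a$, where $v$ is a generator of $z$ with $q(v)=q(v^a)$. Such a $v$ is unique up to sign, so it can be chosen independently of $i$. Applying the lemma to the projection of $v$ to $V_0$, we see that there are at most $n$ such indices $i$. Therefore
\[
\kappa'(z)\ge-\frac\varepsilon2-\frac{bn}m\|\kappa\|_\infty.
\]
This is at least $-\varepsilon$ for large $m$. Finally, every $g_i$ fixes $z_0$, so $\kappa'(z_0)=1$.
\end{proof}

\section{Asymmetry of the lifts}\label{final}
We now prove the three parts of Theorem \ref{main}. Let $F$, $U$ and $\kappa$ be as in Theorem \ref{peaks}.

\subsection{The extreme values}
Apply Proposition \ref{positive} with $\varepsilon=1/\rho_n$. By (\ref{combos}), the eigenfunctions $U'=\frac1m\sum_iU\circ g_i$ have peak function $\kappa'$ on a finite cover $\Gamma'\backslash\Hn$. Put $a=\max\kappa'\ge1$. The range of $\cJ$ is $[-1/\rho_n,1]$, and $-1/\rho_n\le\kappa'\le a$. So Lemma \ref{limits} gives
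\[
\|U'_+\|_\infty\to a,\qquad\|U'_-\|_\infty\to a/\rho_n.
\]
For finite $p>p_n$, the same lemma shows that $\|U'_+\|_p/\|U'_-\|_p$ tends to the corresponding ratio for the function $\kappa'(z)\cJ(|\xi|)$ on $(\Gamma'\backslash\cZ)\times\R^n$. As $p\to\infty$ this ratio tends to the ratio of the suprema, which is $\rho_n$. This proves part 1.

\subsection{A prescribed exponent}
Let $p_n<p<\infty$ not be an odd integer. For a non-zero peak function $u$ put $S_\pm(u)=\sum_zu(z)_\pm^p$. By Lemma \ref{limits}, the $p$-th power of the ratio in (\ref{sym}) tends to
\[
\frac{S_+B_++S_-B_-}{S_+B_-+S_-B_+}.
\]
By Lemma \ref{bessel}, this exceeds $1$ when $S_+>S_-$. In view of (\ref{combos}), it suffices to find a linear combination $u$ of rational translates of $\kappa$ with $S_+(u)\ne S_-(u)$, and to change its sign if necessary.

Choose $\varepsilon>0$ so small that
\begin{equation}\label{tail}
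\sum_{z\in\Gamma\backslash\cZ,\ |\kappa(z)|\le\varepsilon}|\kappa(z)|^p<1,
\end{equation}
and take $\kappa'$ from Proposition \ref{positive}. Let $\Gamma''$ be a normal subgroup of finite index $e$ in $\Gamma$ which fixes $\kappa'$. Let $\delta_1,\dots,\delta_e$ be coset representatives, and put
\[
\mathbf k(z)=\big(\kappa(z),\kappa'(\delta_1z),\dots,\kappa'(\delta_ez)\big)\in\R^{e+1}.
\]
Let $\nu$ be the finite measure on the sphere $S^e$ which places mass $|\mathbf k(z)|^p$ at $\mathbf k(z)/|\mathbf k(z)|$, for each $z\in\Gamma''\backslash\cZ$ with $\mathbf k(z)\ne0$.

Suppose that $S_+(u)=S_-(u)$ for every linear combination $u$ of the coordinates of $\mathbf k$. This means
\[
\int_{S^e}{\rm sgn}(a\cdot\xi)\,|a\cdot\xi|^p\,d\nu(\xi)=0\qquad(a\in S^e).
\]
By the Funk--Hecke formula (cf.\ \cite{Ru}), this kernel acts on spherical harmonics of odd degree $l$ by a non-zero multiple of
\[
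\Gamma\Big(\frac{p-l+2}2\Big)^{-1}\Gamma\Big(\frac{p+l+e+1}2\Big)^{-1}.
\]
This number does not vanish, since $p$ is not an odd integer. Hence $\nu$ annihilates all odd harmonics, and so it is invariant under $\xi\mapsto-\xi$.

Let $\chi(\xi)=\xi_0^p$ if $\xi_0>0$ and $\xi_0=\xi_i$ for some $i\ge1$, and let $\chi(\xi)=0$ otherwise. Each of the $e$ points of $\Gamma''\backslash\Gamma z_0$ contributes $1$ to $\int\chi(\xi)\,d\nu$, so this integral is at least $e$. On the other hand, a point $z$ contributes to $\int\chi(-\xi)\,d\nu$ only if
\[
0>\kappa(z)=\kappa'(\delta_iz)\ge-\varepsilon
\]
for some $i$, and then it contributes $|\kappa(z)|^p$. By (\ref{tail}), this second integral is less than $e$. The contradiction proves part 2.

\subsection{Odd moments}
Let $k>p_n$ be an odd integer. Since $\kappa\in\ell^k$, there is a neighborhood of $z_0$ in $M$ in which the special points $z\ne z_0$ satisfy $\sum|\kappa(z)|^k<1/2$. Choose a smooth $w$ supported there with $0\le w\le1$ and $w(z_0)=1$. By Lemmas \ref{limits} and \ref{bessel},
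\[
\frac{\lambda^n}{F(z_0)^k}\int_MwF^k\longrightarrow\big(B_+(k)-B_-(k)\big)\sum_zw(z)\kappa(z)^k>0.
\]
Since $\|F\|_2=1$ and $F(z_0)\gg\lambda^{(n-2)/2}$, we obtain $\int wF^k\gg\lambda^{k(n-2)/2-n}$. Finally, $p_n<3$ for $n\ge9$. This proves part 3 and completes the proof of Theorem \ref{main}.\qed

\end{document}
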